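\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Limiting absorption at almost every energy]{Limiting absorption principle at almost every energy and scattering theory on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the resolvent of the discrete Laplacian on $\ze^d$, $d\ge5$, between weights in $\ell^{2q}$, and the scattering theory of perturbations controlled by such weights. For $q<(2d+7)/6$ we prove the limiting absorption principle at almost every energy and the completeness of the wave operators. Both statements fail above this exponent. For real potentials in $\ell^q$, we show that completeness can fail as soon as $q>(d+4)/3$. In particular, the Euclidean exponent $(d+1)/2$ is not valid on the lattice when $d\ge6$.
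\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the discrete Laplacian
\[
H_0u(x)=\sum_{|y-x|=1}(u(x)-u(y)),\qquad x\in\ze^d,
\]
its resolvent $R_0(z)=(H_0-z)^{-1}$, and the wave operators
\[
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0},\qquad H=H_0+V.
\]
We ask for which $q$ the condition $V\in\ell^q(\ze^d)$ implies that $W_\pm$ are complete, that is, $\Ran W_\pm=\mathcal H_{\mathrm{ac}}(H)$.

On $\re^d$, Ionescu and Schlag \cite{IS} proved completeness up to the Stein--Tomas exponent $q=(d+1)/2$, for potentials and for more general perturbations acting between dual spaces. On the lattice the Fermi surfaces have flat points, and less is known. For $d\ge4$, Korotyaev and M{\o}ller \cite{KM} treated $q<3d/(2d+1)$. Taira \cite{T} reached $q\le d/3$, using the resolvent estimates of \cite{TT}. Cuenin and Schippa \cite{CS} obtained $q\le7/4$ for $d=3$. Recently Chen \cite{Ch} proved that, for $d\ge5$, the bound
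\begin{equation}\label{unif}
\sup_{z}\|W_1R_0(z)W_2\|\le C\|W_1\|_{2q}\|W_2\|_{2q}
\end{equation}
holds on $\mathbb C\setminus\re$ exactly when $q\le(d+2)/3$. His Fourier decay estimates also give \eqref{unif} for $q<(2d+5)/6$ if $\operatorname{Re}z$ stays away from $2\ze$. With the argument of \cite{T}, this yields completeness for $q<(2d+5)/6$. As far as we know, this is the best range available from the literature. Knapp's example shows that \eqref{unif} fails for larger $q$ on intervals near the centre of the spectrum.

Completeness, however, involves only almost every energy, and the flat directions of the Fermi surface move with the energy. We determine how much this gains. Throughout the paper,
\[
d\ge5,\qquad q_d=\frac{2d+7}{6}.
\]

\begin{thm}\label{lap}
$(i)$ Let $1\le q<q_d$ and let $I\subset\re\setminus2\ze$ be compact. Then
\[
\Big(\int_I\sup_{0<\e\le1}\|W_1R_0(\lambda\pm i\e)W_2\|^{q_d}\,d\lambda\Big)^{1/q_d}\le C\|W_1\|_{2q}\|W_2\|_{2q}
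\]
for $W_1,W_2\in\ell^{2q}$. For almost every $\lambda$, the operators $W_1R_0(\lambda\pm i\e)W_2$ converge in norm as $\e\downarrow0$.

$(ii)$ Let $q>q_d$. There is $W\in\ell^{2q}$ such that $\sup_{\e>0}\|WR_0(\lambda+i\e)W\|=\infty$ for every $\lambda$ in some interval.
\end{thm}

\subsection{Applications to scattering theory}
Let $\mathcal Q_q$ be the set of operators $WBW$, where $W\in\ell^{2q}$ is real and $B$ is bounded and self-adjoint on $\ell^2$. It contains all real potentials in $\ell^q$.

\begin{thm}\label{scat}
$(i)$ If $1\le q<q_d$ and $Q\in\mathcal Q_q$, then the wave operators for $H=H_0+Q$ exist and are complete. In particular, this holds for every real potential in $\ell^q(\ze^d)$.

$(ii)$ If $q>q_d$, there is $Q\in\mathcal Q_q$ for which the wave operators exist but are not complete.
\end{thm}

\begin{rem}
Let $q>1$ and $p=2q/(q+1)$. Maurey's theorem \cite{M} factors every operator from a space of type $2$ into $\ell^p$ through $\ell^2$ and a multiplication by an element of $\ell^{2q}$. Applied twice, it shows that $\mathcal Q_q$ is exactly the set of bounded symmetric operators from $\ell^{p'}$ to $\ell^p$. Thus $\mathcal Q_q$ is the natural class of perturbations for an $\ell^p$ limiting absorption principle. We do not use this fact.
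\end{rem}

The perturbation in Theorem \ref{scat} $(ii)$ is nonlocal. For potentials we prove the following.

\begin{thm}\label{pot}
If $q>(d+4)/3=q_d+1/6$, there is a real potential $V\in\ell^q(\ze^d)$ for which the wave operators exist but are not complete.
\end{thm}

\begin{rem}
Theorems \ref{lap} and \ref{scat} are optimal apart from the endpoint $q=q_d$, which we do not decide. For potentials alone, we locate the critical exponent only in $[q_d,q_d+1/6]$. We do not treat $d\le4$.
\end{rem}

Let us describe the proofs. We interpolate between an $\ell^2$ bound and a Hilbert--Schmidt bound, as in \cite{FS}, but we integrate the latter in the energy. This suffices except near the curves on which $d-1$ frequency variables have cubic dispersion. There we must show that one part of the weight cannot interact strongly with many energies. We split the weight into high and low frequencies, in the spirit of \cite{GSW}. The high part is divided among the energies by orthogonality. For the low part we use a variant of C\'ordoba's argument \cite{C} for the planar Kakeya problem.

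Additional channels for decaying potentials on $\re^d$ were found by Yafaev \cite{Y}. His channel follows a ray. The channel in Theorem \ref{pot} is a tree of beams, steered towards the flat points by gratings. Its building blocks are two-wave coupling \cite{Ko} and the adiabatic theorem \cite{K}.

We end with some conventions. Conjugation by $i^{x_1+\dots+x_d}$ preserves multiplication operators and turns $H_0$ into $2d+2h(D)$, where
\[
h(\xi)=\sum_{j=1}^d\sin\xi_j,\qquad \xi\in\T^d=(\re/2\pi\ze)^d.
\]
From now on we therefore take $H_0=h(D)$ and denote the energy by $E$. The excluded energies become $E\in\ze$. We write $\|\cdot\|_q$ for the $\ell^q$ norm, and $\|\cdot\|$ for the norm of $\ell^2$ and of $B(\ell^2)$. Also $\jap{x}=(1+|x|^2)^{1/2}$, and $X\lesssim Y$ means $X\le CY$. We fix an even $\theta\in C_c^\infty((-2,2),[0,1])$ with $\theta=1$ on $[-1,1]$.

\section{Abstract results}

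\subsection{A Kakeya type estimate}
Let $0<\ka\le\rho\le1$. Consider a $c\ka$-separated set of slopes in $[-1,1]$, divided into groups indexed by integers $J$. Assume that slopes in groups $J,J'$ with $|J-J'|\ge C$ differ by at least $c\rho|J-J'|$. A \emph{tube} of slope $v$ is a set
\[
\{k\in\ze^2:\ |k_1-b_1|\le C/\ka,\ |k_2-vk_1-b_2|\le C\},\qquad b\in\ka^{-1}\ze\times\ze .
\]

\begin{lem}\label{kak}
Let $q\ge2$, $a>0$ and $0\le m\in\ell^q(\ze^2)$. Let $N_J$ be the number of tubes $S$ with slope in the group $J$ and $\ka\sum_Sm>a$. Then
\[
a^q\sum_J\min(N_J^{1/2},\rho/\ka)\lesssim\ka\log(2/\ka)\|m\|_q^q .
\]
\end{lem}

\begin{proof}
In each group with $N_J>0$, select $n_J=\min(N_J,\lceil\rho^2/\ka^2\rceil)$ of these tubes. Let $F_J$ be $n_J^{-1/2}$ times the sum of their indicator functions. Put $F=\sum F_J$ and $M=\sum n_J^{1/2}$.

Tubes of one slope have bounded overlap. Two tubes whose slopes differ by $\vartheta$ share $O(1/\vartheta)$ points. Fix a tube $S$ and $j\ge1$, and divide the selected tubes $S'$ of the group $J'$ according to whether their slope is within $j\ka$ of that of $S$. This gives $\sum_{S'}|S\cap S'|\lesssim\ka^{-1}(j+n_{J'}/j)$. Taking $j=n_{J'}^{1/2}$, we get $\jap{F_J,F_{J'}}\lesssim\ka^{-1}n_J^{1/2}$. If $|J-J'|\ge C$, we also have
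\[
\jap{F_J,F_{J'}}\lesssim\frac{(n_Jn_{J'})^{1/2}}{\rho|J-J'|}\lesssim\frac{n_J^{1/2}}{\ka|J-J'|}.
\]
Hence $\|F\|_2^2\lesssim\ka^{-1}\log(2/\ka)M$.

Let $m'=m1_{\{m\ge c'a\}}$ with $c'$ small. Every selected tube satisfies $\ka\sum_Sm'\ge a/2$, so $aM\le2\ka\|F\|_2\|m'\|_2$. Thus $a^2M\lesssim\ka\log(2/\ka)\|m'\|_2^2$. Finally $\|m'\|_2^2\lesssim a^{2-q}\|m\|_q^q$.
\end{proof}

\subsection{Wave operators on a compact set of energies}
The next lemma belongs to the stationary theory of Kato and Kuroda \cite{KK}. We give a proof because our sets of energies may have empty interior.

\begin{lem}\label{loc}
Let $H_0$, $B$, $W$ be bounded self-adjoint operators, with $\Ran W$ dense, and let $H_1=H_0+WBW$. Denote their resolvents and spectral projections by $R_j$ and $P_j$, $j=0,1$. Let $\Omega\subset\re$ be compact. Suppose that $K_0(z)=WR_0(z)W$ satisfies $\|B\|\|K_0(E\pm i\e)\|\le1/2$ for $E\in\Omega$, $0<\e\le1$, and has norm limits as $\e\downarrow0$ for each $E\in\Omega$. Then $H_0$ and $H_1$ are absolutely continuous on $\Omega$. The operators $\slim_{t\to\pm\infty} e^{itH_1}e^{-itH_0}P_0(\Omega)$ exist and have range $\Ran P_1(\Omega)$.
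\end{lem}

\begin{proof}
We may assume $B\ne0$. The resolvent identity gives $R_0W=R_1W(1+BK_0)$. So for $\{j,k\}=\{0,1\}$ and $z=E\pm i\e$, $E\in\Omega$, we have
\[
R_j(z)W=R_k(z)WC_j(z),
\]
where $C_j$ and $WR_jW$ are uniformly bounded and converge in norm as $\e\downarrow0$. Taking imaginary parts gives $\|WP_j(\Omega\cap\Delta)\|^2\lesssim|\Delta|$ for all intervals $\Delta$. Hence $H_j$ is absolutely continuous on $\Omega$, and $WP_j(\Omega)$ is $H_j$-smooth \cite[Theorem XIII.25]{RS}. By the Cauchy--Schwarz inequality, $P_k(\Omega)e^{itH_k}e^{-itH_j}P_j(\Omega)$ converges strongly as $t\to\pm\infty$.

It remains to prove $P_k(\Omega^c)e^{-itH_j}f\to0$ for $f=P_j(\Omega)g$, $g=Wb$. We consider $t\to+\infty$. The squared norm of this vector converges, so its limit equals its Abel limit
\begin{equation}\label{abel}
\lim_{\e\downarrow0}\frac\e\pi\int\|P_k(\Omega^c)R_j(E+i\e)f\|^2dE .
\end{equation}
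Recall that $\frac\e\pi\|R_j(E+i\e)f\|^2$ is the Poisson integral of the spectral measure of $f$. This measure is absolutely continuous and carried by $\Omega$, so $E\notin\Omega$ does not contribute to \eqref{abel}. On $\Omega$ we may replace $f$ by $g$, because the spectral measure of $g-f$ is carried by the open set $\Omega^c$. The integrand is then
\[
\tfrac\e\pi\|P_k(\Omega^c)R_k(E+i\e)WC_j(E+i\e)b\|^2,
\]
which is uniformly bounded. By Fatou's theorem on Poisson integrals, $\e\|P_k(\Omega^c)R_k(E+i\e)Wb'\|^2\to0$ for almost every $E\in\Omega$ and all $b'$ in a countable dense set. By the uniform bound this extends to all $b'$. Since $C_j(E+i\e)b$ converges, dominated convergence shows that \eqref{abel} vanishes.
\end{proof}

\section{Resolvent estimates}

For a weight $w\ge0$ on $\ze^d$ and a bounded function $m\ge0$ on $\T^d$, put
\[
[w,m]=\|w^{1/2}m(D)w^{1/2}\|=\sup_{\|f\|=1}\sum_xw(x)|m^{1/2}(D)f(x)|^2 .
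\]
This is monotone and subadditive in each argument. For complex $m$,
\begin{equation}\label{cs}
\|w_1^{1/2}m(D)w_2^{1/2}\|^2\le[w_1,|m|]\,[w_2,|m|].
\end{equation}
We define $\Lambda_T(w,E)=[w,T\jap{T(h-E)}^{-4}]$ for $T\ge1$. Our main estimate is the following.

\begin{prop}\label{main}
For every compact $I\subset\re\setminus\ze$ and every $\e>0$,
\[
\|\Lambda_T(w,\cdot)\|_{L^{q_d}(I)}\le C_{I,\e}T^\e\|w\|_{q_d}.
\]
\end{prop}

\subsection{Proof of Theorem \ref{lap} $(i)$}
It suffices to treat the upper sign. Let $w_j=|W_j|^2$ and $\|w_j\|_q\le1$. A smooth dyadic decomposition of the integral $R_0(z)=i\int_0^\infty e^{it(z-H_0)}dt$ gives $R_0(E+i\e)=\sum_Tr_{T,\e}(H_0-E)$, $T=1,2,4,\dots$. Uniformly in $0\le\e\le1$ and $E\in I$, we have $|r_{T,\e}(h-E)|\lesssim T\jap{T(h-E)}^{-4}$. By Lemma \ref{vdc}, the kernel of $r_{T,\e}(H_0-E)$ is $O(T^{1-d/3})=O(T^{-2/3})$.

Put $b=1/(3q)$ and split $w_j=w_j'+w_j''$ with $w_j'=w_j1_{\{w_j>T^{-b}\}}$. Then $\|w_j'\|_1\le T^{1/3}$ and $\|w_j''\|_{q_d}\le T^{-b(1-q/q_d)}$. The term containing $w_1'$ and $w_2'$ has Hilbert--Schmidt norm $O(T^{-1/3})$. To the other three terms we apply \eqref{cs} and Proposition \ref{main}. For some $\delta>0$ we obtain
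\[
\Big\|\sup_{0\le\e\le1}\|W_1r_{T,\e}(H_0-E)W_2\|\Big\|_{L^{q_d}(I)}\lesssim T^{-\delta}.
\]
Summing in $T$ proves the inequality. For almost every $E$ the series converges uniformly in $\e\in[0,1]$, and each term is norm continuous in $\e$. Hence the limit exists. \qed

\subsection{Reduction to long times}
We turn to Proposition \ref{main}. In the rest of this section $q=q_d$, $\eta>0$ is small, and
\[
\ka=T^{-1/3},\qquad T_0=T^{1-\eta}.
\]
We write $X\lessapprox Y$ for $X\le C_{I,\eta}T^{C\eta}Y$, where $C$ depends only on $d$. We may assume $I=-I$. Let $I_T$ be the $T^{-1/3}$-neighbourhood of $I$, and let $N(T)\lesssim T$ be the best constant in $\|\Lambda_T(w,\cdot)\|_{L^q(I_T)}\le N(T)\|w\|_q$. We shall prove that, for large $T$,
\begin{equation}\label{rec}
N(T)\lesssim(\log T)^{d+1}\big(N(T_0)+T^{C\eta}\big).
\end{equation}
Induction then gives $N(T)\lesssim T^{(C+1)\eta}$, and the proposition follows.

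Put $\theta_T(s)=T\theta(Ts)$. For $E\in I_T$,
\[
\Lambda_T(w,E)\lesssim\sum_{|j|\le T^{1/2}}\jap j^{-4}[w,\theta_T(h-E-j/T)]+T^{-1}\|w\|_\infty,
\]
and $E+j/T\in I_{T_0}$. So it is enough to estimate $[w,\theta_T(h-E)]$ in $L^q(I_{T_0})$. From now on $E\in I_{T_0}$, and this set is at a distance at least $c>0$ from $\ze$.

Write $\theta_T(s)=\int\varphi(t/T)e^{-its}dt$ with $\varphi\in\mathcal S(\re)$. For a multiplier $\chi$ with $0\le\chi\le1$, set
\[
L_\chi(E)=\int b(t)e^{it(E-H_0)}\chi(D)\,dt,\qquad b(t)=\varphi(t/T)\big(\theta(t/T^{1+\eta})-\theta(t/T_0)\big).
\]
The two omitted ranges of $t$ produce multipliers bounded by $CT_0\jap{T_0(h-E)}^{-4}$. Therefore
\begin{equation}\label{split}
[w,\chi\theta_T(h-E)]\le\|w^{1/2}L_\chi(E)w^{1/2}\|+C\Lambda_{T_0}(w,E).
\end{equation}
On $\supp b$ we have $T^{1-\eta}\le|t|\le2T^{1+\eta}$.

Next we decompose each variable $\xi_j$ dyadically. This gives $O((\log T)^d)$ functions $\chi=\prod\chi_j(\xi_j)\ge0$ with sum $1$ and the following properties. Each $\chi_j$ is supported in an interval, and $|\chi_j^{(k)}|\lesssim\rho_j^{-k}$ for some $\rho_j\in[\ka,1]$. On this interval $|\sin\xi_j|\lesssim\rho_j$, and also $|\sin\xi_j|\gtrsim\rho_j$ unless $\rho_j=\ka$. After permuting the variables,
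\[
\rho_d\ge\rho_1\ge\rho_2\ge\dots\ge\rho_{d-1}.
\]
Put $m_E=\chi\theta_T(h-E)$. Since $|E|\ge c$, we have $m_E=0$ unless $\rho_d\gtrsim1$, which we assume. To obtain \eqref{rec}, it suffices to prove
\begin{equation}\label{piece}
\|[w,m_E]\|_{L^q(I_{T_0})}\lesssim\log T\,\big(N(T_0)+T^{C\eta}\big)\|w\|_q .
\end{equation}

\begin{lem}\label{ker}
Let $K_t$ be the convolution kernel of $e^{-itH_0}\chi(D)$. Here $\chi_d$ may be multiplied by a function with $L^\infty$ norm and total variation $O(1)$. Let $L(E)=\int b(t)e^{itE}U_t\,dt$, where the kernels of $U_t$ satisfy $|U_t(x,y)|\le|K_t(x-y)|$. If $\sup_E\|L(E)\|\lessapprox\beta T$, then
\begin{align}
\sup_E\|w_1^{1/2}L(E)w_2^{1/2}\|^q&\lessapprox\beta^{q-1}\ka^{-1}(\|w_1\|_q\|w_2\|_q)^{q/2},\label{fix}\\
\int_\re\|w_1^{1/2}L(E)w_2^{1/2}\|^{2q}dE&\lessapprox\beta^{2q-2}\frac{\ka}{\rho_1\rho_2}(\|w_1\|_q\|w_2\|_q)^{q}.\label{avg}
\end{align}
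\end{lem}

\begin{proof}
The kernel $K_t$ is a product of $d$ one-dimensional kernels. By Lemma \ref{vdc}, the $j$-th factor is $\lessapprox\ka\jap{\ka(|x_j|-|t|)}^{-1/4}$ on $\supp b$. It is also $\lessapprox(\rho_jT)^{-1/2}$. Moreover,
\[
\int_{\supp b}\jap{\ka(|x_j|-|t|)}^{-1}dt\lessapprox\ka^{-1}.
\]
Use the second bound for $j=d$, and the first bound for the other $d-1\ge4$ factors. By H\"older's inequality,
\[
\sup_x\int|b(t)K_t(x)|\,dt\lessapprox T^{-1/2}\ka^{d-2}=T^{-(2d-1)/6}.
\]
Next use the second bound for $j=1,2,d$, and the first for the other $d-3\ge2$ factors. This gives
\[
\sup_x\int|b(t)K_t(x)|^2dt\lessapprox(\rho_1\rho_2)^{-1}T^{-3}\ka^{2d-7}=(\rho_1\rho_2)^{-1}T^{-(2d+2)/3}.
\]
For $W_1,W_2\in\ell^2$, these inequalities bound the Hilbert--Schmidt norm of $W_1L(E)W_2$ in $L^\infty(dE)$ and, by Plancherel's theorem, in $L^2(dE)$. For $W_1,W_2\in\ell^\infty$ we use the bound on $\|L(E)\|$. Bilinear complex interpolation gives \eqref{fix} and \eqref{avg}, since $q-1=(2d+1)/6$.
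\end{proof}

Fix a small $c_1>0$. If $\rho_1\rho_2\ge c_1\ka$, then \eqref{piece} follows from \eqref{split} and \eqref{avg} with $\beta=1$.

\subsection{High and low frequencies of the weight}
We now assume $\rho_1\rho_2<c_1\ka$, so that $\rho_1<c_1$. On $\supp m_E$ we have $\sin\xi_d=E+O(\rho_1)$. Hence only $c\le|E|\le1-c$ matters, and $|\sin\xi_d|$, $|\cos\xi_d|$ are bounded below there. We use the symmetries $\xi_j\mapsto\pi-\xi_j$ and $(\xi,E)\mapsto(-\xi,-E)$, and split $\chi_d$ into boundedly many parts. This allows us to assume that $E\in[c,1-c]$, that $|\xi_j|\lesssim\rho_j$ on $\supp\chi$ for $j<d$, and that $\chi_d$ is supported in a fixed compact subset of $(0,\pi/2)$.

Divide the energy axis into intervals $J$ of length $\rho_1$, and let $\sin\sigma_J$ be the centre of $J$. Let $E\in J$, $\xi,\xi'\in\supp m_E$, and put
\[
\omega=\xi-\xi',\qquad\zeta=\omega_1+\dots+\omega_{d-1}.
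\]
Since $\xi_d,\xi_d'=\sigma_J+O(\rho_1)$, the relation $h(\xi)-h(\xi')=O(\ka^3)$ reads
\[
\zeta+\omega_d\cos\sigma_J=O\big(\rho_1^2|\omega_1|+\rho_2^3+\rho_1|\omega_d|\big).
\]
In particular $|\omega_1|\lesssim|\omega_d|+\rho_2$. Using $\rho_1\rho_2\le\ka$, we conclude that
\begin{equation}\label{sector}
|\zeta+\omega_d\cos\sigma_J|\lesssim\rho_1(|\omega_d|+\ka),\qquad|\omega_d|\lesssim\rho_1 .
\end{equation}
For $\nu=\ka,2\ka,4\ka,\dots\le C_0\rho_1$, define multipliers, depending only on $(\zeta,\omega_d)\in\T^2$, by
\[
p_0=\theta(\omega_d/\ka),\qquad p_{J,\nu}=\big(\theta(\omega_d/2\nu)-\theta(\omega_d/\nu)\big)\,\theta\Big(\frac{\zeta+\omega_d\cos\sigma_J}{C_0\rho_1\nu}\Big).
\]
If $C_0$ is large, then $p_0+\sum_\nu p_{J,\nu}=1$ on the set \eqref{sector}. The kernels of these multipliers are uniformly bounded in $\ell^1$. For fixed $\nu$, the supports of the $p_{J,\nu}$ have bounded overlap, because the numbers $\cos\sigma_J$ are $c\rho_1$-separated. Put $\tilde w=|p_0(D)w|$ and $w_{J,\nu}=|p_{J,\nu}(D)w|$. Interpolation between $\ell^2$ and $\ell^\infty$ gives
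\begin{equation}\label{orth}
\|\tilde w\|_q\lesssim\|w\|_q,\qquad\sum_J\|w_{J,\nu}\|_q^q\lesssim\|w\|_q^q .
\end{equation}

Let $u=m_E^{1/2}(D)f$. The Fourier transform of $|u|^2$ is supported in \eqref{sector}. So in $\sum w|u|^2$ we may replace $w$ by $p_0(D)w+\sum_\nu p_{J,\nu}(D)w$. Let $\psi_\sigma(\xi_d)$, $\sigma\in\ka\ze$, be a smooth partition of unity at scale $\ka$, with $\psi_\sigma$ centred at $\sigma$. The function $p_0(D)w$ couples $\psi_\sigma(D)u$ and $\psi_{\sigma'}(D)u$ only if $|\sigma-\sigma'|\lesssim\ka$. Hence, for $E\in J$,
\begin{equation}\label{hl}
[w,m_E]\lesssim\sup_{|\sin\sigma-E|\lesssim\rho_1}[\tilde w,\psi_\sigma^2m_E]+\sum_\nu[w_{J,\nu},m_E].
\end{equation}

Since $\rho_2\ge\ka$ and $|J|=\rho_1$, \eqref{avg} and the Cauchy--Schwarz inequality give
\[
\int_J\|w_{J,\nu}^{1/2}L_\chi(E)w_{J,\nu}^{1/2}\|^qdE\lessapprox\|w_{J,\nu}\|_q^q .
\]
With \eqref{split} and \eqref{orth}, this shows that the sum over $\nu$ in \eqref{hl} obeys the bound \eqref{piece}. For the first term we use \eqref{split} again. Its error $\Lambda_{T_0}(\tilde w,E)$ does not depend on $\sigma$. Thus the next lemma completes the proof of Proposition \ref{main}.

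\begin{lem}
For every $w\ge0$,
\[
\int\sup_{|\sin\sigma-E|\lesssim\rho_1}\|w^{1/2}L_{\chi\psi_\sigma^2}(E)w^{1/2}\|^q\,dE\lessapprox\|w\|_q^q .
\]
\end{lem}

\begin{proof}
Let $\|w\|_q=1$ and $\ell=\ka T^{1+2\eta}$. On the support of $\chi\psi_\sigma^2$ we have $\cos\xi_2=1+O(\ka)$, because $\rho_2^2\le\ka$, and $\cos\xi_d=\cos\sigma+O(\ka)$. We truncate the second and the last factor of the kernel $K_t$ to
\begin{equation}\label{trunc}
|x_2-t|\le\ell,\qquad|x_d-t\cos\sigma|\le\ell .
\end{equation}
By integration by parts, the discarded parts of these factors have $\ell^1$ norm $O(T^{-N})$ for every $N$. So we may replace $L_{\chi\psi_\sigma^2}$ by the truncated operator, which we call $L_\sigma$.

For $k\in\ze^2$, let $Q_k=\{x\in\ze^d:(x_2,x_d)\in\ell(k+[0,1)^2)\}$. Put $w_k=w1_{Q_k}$ and $m(k)=\|w_k\|_q$, so that $\|m\|_q=1$. By \eqref{trunc}, $1_{Q_k}L_\sigma1_{Q_{k'}}$ vanishes unless $k$ and $k'$ lie in a common tube of slope $\cos\sigma$, in the sense of Lemma \ref{kak}. Tubes of one slope have bounded overlap. Therefore
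\[
\|w^{1/2}L_\sigma(E)w^{1/2}\|\lesssim\sup_Sg_S(E),\qquad g_S(E)^2=\sum_{k,k'\in S}\|w_k^{1/2}L_\sigma(E)w_{k'}^{1/2}\|^2,
\]
where $S$ runs over these tubes.

Only an interval of times of length $O(\ell)$ contributes to $1_{Q_k}L_\sigma1_{Q_{k'}}$. So Lemma \ref{ker} applies to this operator with $\beta=\ka$. Put $a_S=\ka\sum_Sm$. By \eqref{fix}, \eqref{avg} and Minkowski's inequality,
\begin{equation}\label{gS}
\sup_Eg_S^q\lessapprox\ka^{-2}a_S^q,\qquad\int g_S^{2q}\,dE\lessapprox\ka^{-2}\rho_1^{-1}a_S^{2q}.
\end{equation}
Tubes with $a_S\le1/T$ contribute $\lessapprox1$. Since $a_S\lesssim1$, the others fall into $O(\log T)$ classes $a<a_S\le2a$. Fix a class, and let $N_J$ be the number of its tubes with $\sin\sigma\in J$. These tubes are used only on a set of energies of measure $O(\rho_1)$. By \eqref{gS}, the integral of $\sup_Sg_S^q$ over that set is
\[
\lessapprox\min\big(\rho_1\ka^{-2}a^q,\ \rho_1^{1/2}(N_J\ka^{-2}\rho_1^{-1})^{1/2}a^q\big)=\ka^{-1}a^q\min(\rho_1/\ka,N_J^{1/2}).
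\]
By Lemma \ref{kak}, the sum over $J$ is $\lessapprox1$.
\end{proof}

\section{Applications}

\subsection{Completeness, proof of Theorem \ref{scat} $(i)$}
Let $Q=WBW$. After enlarging $|W|$ and changing $B$, we may assume $W>0$. Put $W_n=W1_{\{|x|>n\}}+2^{-n}W1_{\{|x|\le n\}}$ and $H_n=H_0+W_nBW_n$. The functions $\sup_\e\|W_nR_0(E\pm i\e)W_n\|$ decrease in $n$. By Theorem \ref{lap} $(i)$, they tend to zero for almost every $E$. Hence almost all of $\re$ is covered by countably many compact sets $\Omega$, each of which satisfies the hypotheses of Lemma \ref{loc} for some $W_n$.

The difference $H-H_n$ has finite rank. By the Kato--Rosenblum theorem, the wave operators for the pair $(H,H_n)$ exist and are complete. By the chain rule, $W_\pm$ exist on $\Ran P_0(\Omega)$ and map it onto the spectral subspace of $\mathcal H_{\mathrm{ac}}(H)$ belonging to $\Omega$. These subspaces span $\ell^2$ and $\mathcal H_{\mathrm{ac}}(H)$, respectively. \qed

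\subsection{Optimality, proofs of Theorem \ref{lap} $(ii)$ and Theorem \ref{scat} $(ii)$}
Let $\mathcal D$ be the dense set of $f$ with $\hat f\in C_c^\infty(\{\cos\xi_1\ne\cos\xi_2\})$. For $f\in\mathcal D$, integration by parts gives $c>0$ such that
\begin{equation}\label{cook}
\|1_{\{|x_1-x_2|\le c|t|\}}e^{-itH_0}f\|=O(|t|^{-N})\quad\text{for all }N .
\end{equation}
By Cook's method, $W_\pm$ exist whenever $Q\jap{x_1-x_2}^s$ is bounded for some $s>1$.

Let $I\subset[1/4,1/2]$ be a short dyadic interval. For a dyadic interval $\Delta\subset I$ with length $1/T$ and centre $E_\Delta$, choose $\sigma\in T^{-1/3}\ze\cap(0,1)$ with $|\sin\sigma-E_\Delta|\le T^{-1/3}$. Fix $0\ne\alpha\in C_c^\infty((-\frac1{10},\frac1{10}))$. Define a unit vector $\phi_\Delta$ by
\[
\hat\phi_\Delta(\xi)=c_\Delta\,\alpha(T(h(\xi)-E_\Delta))\,\alpha(T^{1/2}(\xi_d-\sigma))\prod_{j=2}^{d-1}\alpha(T^{1/3}\xi_j-1),\qquad|\xi_1|<1,
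\]
and $\hat\phi_\Delta=0$ elsewhere. These functions have disjoint supports, on which $|\xi_j|\lesssim T^{-1/3}$ for $j<d$. Each power of the vector fields
\[
T^{-1}\pa_1,\qquad T^{-1/3}(\pa_j-\pa_1)\quad(1<j<d),\qquad T^{-1/2}(\pa_d-\cos\sigma\,\pa_1)
\]
maps $\hat\phi_\Delta$ to a function of size $O(c_\Delta)$. Fix a small $\delta>0$. It follows that $\phi_\Delta$ and $T(H_0-E_\Delta)\phi_\Delta$ are $O(T^{-N}\jap x^{-N})$ outside the set
\[
|x_1|\le T^{1+\delta},\quad|x_j-x_1|\le T^{1/3+\delta}\ \ (1<j<d),\quad|x_d-x_1\cos\sigma|\le T^{1/2+\delta}.
\]
Let $X_T$ be the union of these sets over the $O(T^{1/3})$ values of $\sigma$. Then $|X_T|\lesssim T^{q_d+d\delta}$. Put
\[
W^2=\jap x^{-d}+\sum_TT^{-1+\delta}1_{X_T}.
\]
Given $q>q_d$, we have $W\in\ell^{2q}$ and $W\lesssim\jap{x_1-x_2}^{-5/4}$ when $\delta$ is small. If $E\in\Delta$, then
\[
\|WR_0(E+i/T)W\|\gtrsim T\|W1_{\{|h-E|\le1/T\}}(D)\|^2\ge T\|W\phi_\Delta\|^2\gtrsim T^\delta.
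\]
This proves Theorem \ref{lap} $(ii)$.

For Theorem \ref{scat} $(ii)$, we reverse the Weyl--von Neumann construction. Let $\mathsf E$ be the compression of multiplication by $E$ to the functions of mean zero in $L^2(I)$. By the Kato--Rosenblum theorem, it has a nonzero absolutely continuous part. The Haar functions $e_\Delta$ form an orthonormal basis of this space. Let $\Pi_T$ project onto those with $|\Delta|=1/T$. Write $\mathsf E=\mathsf D+\mathsf N$, where $\mathsf De_\Delta=E_\Delta e_\Delta$. If $\Delta'\subsetneq\Delta$, then $|\jap{\mathsf Ee_\Delta,e_{\Delta'}}|\lesssim T^{1/2}T'^{-3/2}$. Also $\Pi_T\mathsf N\Pi_T=0$. Hence
\[
\|\Pi_T\mathsf N\Pi_{T'}\|\lesssim1/\max(T,T').
\]

Define an isometry by $\mathcal Je_\Delta=\phi_\Delta$. Put $Y=H_0\mathcal J-\mathcal J\mathsf D$ and $G=H_0\mathcal J-\mathcal J\mathsf E=Y-\mathcal J\mathsf N$. The Fourier supports are disjoint, so $\|Y\Pi_T\|\le1/T$ and $\mathcal J^*Y$ is diagonal. By the decay outside $X_T$,
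\[
\|W^{-1}\mathcal J\Pi_T\|+T\|W^{-1}Y\Pi_T\|\lesssim T^{(1-\delta)/2}.
\]
Let $Z=\sum_TT^{-1/2+\delta/4}\Pi_T$. Summing geometric series, we see that $W^{-1}\mathcal JZ$, $Z^{-1}\mathsf NZ^{-1}$, $W^{-1}GZ^{-1}$ and $Z^{-1}G^*\mathcal JZ^{-1}$ are bounded. Since $G^*\mathcal J$ is self-adjoint, the operator
\[
Q=-G\mathcal J^*-\mathcal JG^*+\mathcal JG^*\mathcal J\mathcal J^*
\]
is self-adjoint, and $W^{-1}QW^{-1}$ is bounded. Thus $Q\in\mathcal Q_q$, and $W_\pm$ exist by Cook's method.

We have $Q\mathcal J=-G$, so $H\mathcal J=\mathcal J\mathsf E$. Hence $\Ran\mathcal J$ contains a nonzero vector of $\mathcal H_{\mathrm{ac}}(H)$. If $f\in\mathcal D$, then $\supp\hat f$ meets only finitely many of the sets $\supp\hat\phi_\Delta$. Therefore $\|\mathcal J^*e^{itH}e^{-itH_0}f\|=\|\mathcal J^*e^{-itH_0}f\|\to0$. So $\Ran\mathcal J$ is orthogonal to $\Ran W_\pm$. \qed

\section{A potential with an additional channel}

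Fix a small $\e>0$ and a large $n_0$. For $n\ge n_0$ put
\[
\delta_n=2^{-n},\qquad R_n=\delta_n^{-3/(1+3\e)},\qquad A_n=R_n^\e,\qquad Z_n=\{R_n\le x_1<R_{n+1}\}.
\]
We often omit the index $n$. Thus $\delta=A^{-1}R^{-1/3}$, and $R_{n+1}=\Gamma R_n$ with $5<\Gamma<8$. The exponents in the bounds $A^C$ below depend only on $d$. Let $I=[1/2,3/4]$.

\begin{prop}\label{beam}
There are a real potential $V$ and functions $u_E$ on $\ze^d$, smooth in $E$ and zero for $E\notin I$, with the following properties. Here $H=H_0+V$.

$(a)$ Outside $\bigcup Z_n$, the functions $V$ and $u_E$ vanish off a fixed finite set. On $Z_n$ they vanish unless $|x_1-x_2|\lesssim R^{2/5}$. On $Z_n$ we have $|V|\lesssim A^C/R$, and $V$ is supported on $O(A^CR^{(d+4)/3})$ points.

$(b)$ $\int\|(H-E)u_E\|_{\ell^2(Z_n)}^2dE\lesssim A^{-1/4}R^{-1}$.

$(c)$ $\|\pa_E^k(e^{-iEx_1}u_E)\|_{\ell^2(Z_n)}\lesssim R^{1/2+2k/5}$ for $k=0,1,2$.

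$(d)$ Let $0\le\chi\in C_c^\infty((4,5))$ and $\int\chi=1$. Then $R_n^{-1}\sum_x\chi(x_1/R_n)|u_E(x)|^2$ converges boundedly to a function $\varrho(E)$ with $\int\varrho\,dE>0$.
\end{prop}

\subsection{Proof of Theorem \ref{pot}}
By $(a)$, $V\in\ell^q$ if $\e$ is small, and $|V|\lesssim\jap{x_1-x_2}^{-2}$. So $W_\pm$ exist. Put
\[
U(t)=\int e^{-itE}u_E\,dE,\qquad F(t)=(H-i\pa_t)U(t)=\int e^{-itE}(H-E)u_E\,dE,
\]
and let $U_n$, $F_n$ be their restrictions to $Z_n$. The bounds $(c)$ hold for $(H-E)u_E$ as well. Integration by parts in $E$ gives
\begin{equation}\label{tails}
\|(t-x_1)^kU_n(t)\|+\|(t-x_1)^kF_n(t)\|\lesssim R_n^{1/2+2k/5},\qquad k\le2,
\end{equation}
both in $L^\infty(dt)$ and in $L^2(dt)$. In particular $U(t)\in\ell^2$. By $(b)$ and Plancherel's theorem, $\int_{|t|\le2R_{n+1}}\|F_n\|dt\lesssim A_n^{-1/8}$. By \eqref{tails} with $k=2$, the remaining times contribute $O(R_n^{-1/5})$. Hence $F\in L^1(\re,\ell^2)$, and
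\[
\psi=\lim_{t\to+\infty}e^{itH}U(t)
\]
exists. By $(a)$ and \eqref{tails}, the part of $U(t)$ in $\{|x_1-x_2|>ct\}$ tends to zero for every $c>0$. By \eqref{cook}, $\psi$ is orthogonal to $\Ran W_+$.

For fixed $r$ we have
\[
\jap{e^{-irH}\psi,\psi}=\lim_{n\to\infty}R_n^{-1}\int\chi(t/R_n)\sum_xU(t+r,x)\overline{U(t,x)}\,dt .
\]
We may replace $\chi(t/R_n)$ by $\chi(x_1/R_n)$. Indeed, by \eqref{tails}, the error from $Z_m$ is $O(R_n^{-2}R_m^{7/5})$ if $m\le n+2$, and $O(R_m^{-7/5})$ otherwise. By Plancherel's theorem and $(d)$, the limit equals $2\pi\int e^{-irE}\varrho(E)dE$. Thus $0\ne\psi\in\mathcal H_{\mathrm{ac}}(H)$, and $W_+$ is not complete. The original operator commutes with complex conjugation, so $W_-$ is not complete either. \qed

\subsection{Proof of Proposition \ref{beam}}
In $Z_n$ there is one beam for each dyadic interval $\Delta\subset I$ of length $\delta$. We widen each beam, and then divide it into two beams according to the energy.

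\smallskip\noindent\emph{Step 1. Beams.}
Let $E_\Delta\in\delta(\ze+\frac12)$ be the centre of $\Delta$. Choose $\tau=\tau_n\in\delta\ze$ within $\delta$ of $AR^{-1/3}$, and $\nu\in\delta(\ze+\frac12)$ within $\delta$ of $A^{3/2}R^{-1/3}$. Let $\mathcal P=\{e_2,\dots,e_{d-1},-e_2\}$, where $e_2,\dots,e_{d-1}$ is the standard basis of $\re^{d-2}$. For $p\in\mathcal P\cup\{0\}$, define $\xi^p=\xi^{\Delta,p}(E)\in(-\pi/2,\pi/2)^d$ by
\[
\sin\xi_1^p=E-E_\Delta+\tau,\qquad\sin\xi_j^p=\nu p_j\ \ (1<j<d),\qquad\sin\xi_d^p=E_\Delta-\tau-\nu\textstyle\sum_jp_j .
\]
Then $h(\xi^p)=E$, and $\xi^p-\xi^{p'}$ does not depend on $E$. Put $\sigma_\Delta=\xi_d^0$. The coordinates of the beam are $s=x_1/R$ and $y\in\re^{d-1}$, where
\[
y_j=\frac{x_j-x_1-b_j}{A^3R^{1/3}}\quad(1<j<d),\qquad y_d=\frac{x_d-x_1\cos\sigma_\Delta-b_d}{A^{3/2}R^{2/3}} .
\]
The offsets $b_j=b_j(\Delta)$ are zero for $n=n_0$ and are defined inductively in Step 4. Let $\mathcal N^{-2}$ be the product of the $d-1$ denominators.

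For $E\in\Delta$, the function $u_E$ on $Z_n$ will be $c_n(E)\mathcal N$ times a sum of waves $e^{ix\cdot\xi}a(s,y)$, with $|c_n|\le1$. The envelopes $a$ are supported in $|y|\lesssim1$. At $s=1$ there is the single wave $e^{ix\cdot\xi^0}\alpha(y)$, where $\alpha\in C_c^\infty$ is fixed and $\|\alpha\|_{L^2}=1$. We call $R(H-E)$ applied to the sum of waves the \emph{residual}. To prove $(b)$, it suffices to show that its mean square in $(s,y)$ and $E\in\Delta$ is $O(A^{-1/4})$.

Suppose that $\xi_1,\dots,\xi_{d-1}$ and $\xi_d-\sigma_\Delta$ are $O(A^{3/2}R^{-1/3})$. If $|\pa_s^k\pa_y^\beta a|\lesssim A^{k+|\beta|/2}$, Taylor's formula gives
\begin{equation}\label{env}
R(H_0-h(\xi))(e^{ix\cdot\xi}a)=e^{ix\cdot\xi}\big(-i(\pa_s+v(\xi)\cdot\nabla_y)a+O(A^{-1})\big),
\end{equation}
where
\[
v_j=R^{2/3}A^{-3}(\cos\xi_j-\cos\xi_1)\ \ (1<j<d),\quad v_d=R^{1/3}A^{-3/2}(\cos\xi_d-\cos\xi_1\cos\sigma_\Delta).
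\]
If we know only that the derivatives of $a$ up to order three are $O(A^C)$, then the left side of \eqref{env} is $O(A^C)$. For $E\in\Delta$ we have $v(\xi^p)=v_p+O(A^{-1})$, where
\[
v_p=\big(-p_2^2/2,\dots,-p_{d-1}^2/2,\ \tan\sigma_\Delta\textstyle\sum_jp_j\big).
\]
The vectors $v_p$, $p\in\mathcal P$, form a basis of $\re^{d-1}$.

The potential is a sum of gratings. Each grating couples two waves of one beam, its source and its target. In Steps 2 and 3 we keep only these couplings. All other products of a grating and a wave are treated in Step 5.

\smallskip\noindent\emph{Step 2. Widening, $1<s<2$.}
Let $p\ne p'$ be $0$ and an element of $\mathcal P$, in either order. Consider a wave $e^{ix\cdot\xi^p}f$, where $f=f_0(X)$ and $X=y-y_0-(s-s_0)v_p$. Let $l$ be a linear form such that $M=1+(v_p-v_{p'})l(\cdot)$ has determinant $\mathsf j=1+l(v_p-v_{p'})>0$. Put
\[
\tilde f=\mathsf j^{-1/2}f_0\big(M^{-1}(y-y_0-(s-s_0)v_{p'})\big).
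\]
Then $\mathsf j^{1/2}\tilde f=f$ on the hyperplane $s-s_0=l(X)$. Let $\Theta_0$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $\pi/2$ on $[1,\infty)$. Let $\Theta$ and $\dot\Theta$ be the values of $\Theta_0$ and $A^{1/2}\Theta_0'$ at $A^{1/2}(s-s_0-l(X))$. We use the grating and the wave
\[
2R^{-1}\mathsf j^{1/2}\dot\Theta\,\chi_0(X)\cos\big(x\cdot(\xi^{p'}-\xi^p)\big),\qquad e^{ix\cdot\xi^p}f\cos\Theta-ie^{ix\cdot\xi^{p'}}\tilde f\sin\Theta,
\]
where $\chi_0\in C_c^\infty$ equals $1$ near $\supp f_0$. By \eqref{env}, the residual has the two components
\[
i\sin\Theta\,\dot\Theta\,(f-\mathsf j^{1/2}\tilde f),\qquad\mathsf j^{1/2}\cos\Theta\,\dot\Theta\,(f-\mathsf j^{1/2}\tilde f),
\]
up to $O(A^{-1/2})$. Both are $O(1)$ and are supported in a set of measure $O(A^{-1/2})$. So the mean square is $O(A^{-1/2})$.

Pass from $0$ to $p$ in this way, and return to $0$ with $l=0$. Up to a translation and a constant phase, the envelope is transformed by the linear map $1+v_pl(\cdot)$, with its $L^2$ norm preserved. Here $l$ is any small linear form. By the inverse function theorem, the products of such maps over $p\in\mathcal P$ fill a neighbourhood of the identity. Hence
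\[
M_*=\diag(\Gamma^{1/3+3\e},\dots,\Gamma^{1/3+3\e},\Gamma^{2/3+3\e/2})
\]
is a finite product of such maps. Rescaling $y_d$ by $\tan\sigma_\Delta$ commutes with $M_*$. So one factorization serves, with uniform bounds, for all $n$ and $\Delta$. We choose $\supp\alpha$ so small that the successive gratings lie in disjoint subintervals of $1<s<2$, the same for all $\Delta$. At $s=2$ the wave is a constant phase times $e^{ix\cdot\xi^0}\alpha_1(y)$, where
\[
\alpha_1(y)=(\det M_*)^{-1/2}\alpha(M_*^{-1}(y-y_1)),\qquad y_1=O(1).
\]

\smallskip\noindent\emph{Step 3. Sorting by energy, $2<s<3$.}
Let $\Delta^\pm$ be the halves of $\Delta$. Put $\xi^\pm=\xi^{\Delta^\pm,0}(E)$, defined with $\tau_{n+1}$, for all $E\in\Delta$. In the coordinates of $\Delta$ we have $v(\xi^\pm)=O(A^{-1/2})$. We treat the two signs in two disjoint subintervals of $2<s<3$. Fix one of them, and put $\mathsf d(E)=R(\xi_1^\pm-\xi_1^0)$. Since $\tau_{n+1}/\tau_n\to\Gamma^{\e-1/3}<1$, the quantity
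\[
\mathsf d'(E)=R\big(1/\cos\xi_1^\pm-1/\cos\xi_1^0\big)
\]
is negative and comparable in size to $A/\delta$. Also $\mathsf d''=O(A/\delta^2)$.

Let $E_*(s)$ move smoothly from the left to the right endpoint of $\Delta^\pm$, and let $\phi'(s)=\mathsf d(E_*(s))$. Let $\gamma(s)$ be $A$ times a fixed bump function, supported in our subinterval and equal to $1$ where $E_*$ varies. We use the grating
\[
2R^{-1}\gamma(s)\chi_1(y)\cos\big((\xi_d^\pm-\xi_d^0)x_d+\phi(s)\big),
\]
where $\chi_1\in C_c^\infty$ equals $1$ near $\supp\alpha_1$. With $\Psi=\phi(s)-\mathsf d(E)s$, we use the wave
\[
\big(a_0(s)e^{ix\cdot\xi^0}+a_1(s)e^{i\Psi}e^{ix\cdot\xi^\pm}\big)\alpha_1(y),\qquad i\pa_s\begin{pmatrix}a_0\\a_1\end{pmatrix}=\begin{pmatrix}0&\gamma\\\gamma&\Psi'\end{pmatrix}\begin{pmatrix}a_0\\a_1\end{pmatrix},
\]
with $a_1=0$ initially. A wave produced in the first subinterval is continued unchanged through the second. By \eqref{env}, the residual is $O(A^{-1/2})$.

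Call $E$ \emph{good} if its distance from $\frac12\delta\ze$ is at least $A^{-1/4}\delta$. For good $E$, the matrix above has a gap $\gtrsim A^{3/4}$, and its first two derivatives are $O(A)$. It is diagonal at both ends of the subinterval. The entry $\Psi'=\mathsf d(E_*)-\mathsf d(E)$ has opposite signs at the two ends exactly when $E\in\Delta^\pm$. We apply Lemma \ref{adi} to both subintervals. For good $E\in\Delta^\pm$, the coefficient $a^\pm(E)$ of $e^{ix\cdot\xi^\pm}\alpha_1$ at $s=3$ satisfies
\begin{equation}\label{transfer}
1-CA^{-1/4}\le|a^\pm(E)|^2\le1 .
\end{equation}
The other two coefficients are then $O(A^{-1/8})$.

\smallskip\noindent\emph{Step 4. The next generation, $3<s<\Gamma$.}
Choose the offsets of $\Delta^\pm$ so that its coordinate $y$ equals $M_*^{-1}(y-y_1)$ at $s=3$. The two coordinates then differ by $O(A^{-1/2})$ for $3\le s\le\Gamma$, and $\mathcal N_{n+1}=(\det M_*)^{-1/2}\mathcal N_n$. The denominators in the definition of $y$ grow geometrically in $n$. So by induction each offset is bounded by a constant times the corresponding denominator.

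Let $0\le\beta_n\le1$ be a smooth function which vanishes near $\frac12\delta\ze$, equals $1$ at good energies, and satisfies $|\beta_n^{(k)}|\lesssim(A^{1/4}/\delta)^k$. Put $c_{n_0}=\beta_{n_0-1}1_I$ and
\[
c_{n+1}(E)=c_n(E)\beta_n(E)a^\pm(E),\qquad E\in\Delta^\pm.
\]
On $3<s<4$ we pass, by a fixed smooth cutoff in $s$, from the function of Step 3 to $c_{n+1}\mathcal N_{n+1}e^{ix\cdot\xi^\pm}\alpha$. Here $\alpha$ is evaluated in the coordinates of $\Delta^\pm$. We keep the latter function until $s=\Gamma$, where the next generation begins. The residual is $O(A^{-1/8})$ for good $E$ and $O(1)$ otherwise. The energies which are not good form a proportion $O(A^{-1/4})$ of $\Delta$, so the mean square is $O(A^{-1/4})$. We continue the first generation to $x_1\ge R_{n_0}/2$ and cut it off there.

\smallskip\noindent\emph{Step 5. The remaining products.}
Let $V$ be the sum of all gratings. By the bound on the offsets, the beam of $\Delta$ meets a grating of $\Delta'$ only if $|\sigma_\Delta-\sigma_{\Delta'}|\lesssim A^{3/2}R^{-1/3}$. There are $O(A^C)$ such gratings. Each has the form $2R^{-1}\operatorname{Re}(ge^{ix\cdot\omega})$. Here $\omega=\xi^{\mathrm{tar}}-\xi^{\mathrm{src}}$ is the difference of the target and source frequencies at the energy $E_{\Delta'}$. The derivatives of $g$ up to order three, in the coordinates of $\Delta$, are $O(A^C)$.

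Multiplying a wave $e^{ix\cdot\xi}a$ by the grating produces the frequencies $\xi\pm\omega$. For $j<d$ the sine is linear on the relevant range up to $O(A^C/R)$. Since $h(\xi^{\mathrm{src}}+\omega)=h(\xi^{\mathrm{src}})$ and $\sin\sigma_\Delta\gtrsim1$, we find
\[
|h(\xi+\omega)-E|\ge c|\omega_d||\xi_d-\xi_d^{\mathrm{src}}|-CA^C/R .
\]
The same holds for $\xi-\omega$, with $\xi^{\mathrm{tar}}$ in place of $\xi^{\mathrm{src}}$.

Fix one of the subintervals of Step 2 or 3, and list $\sin\xi_d$ for all waves of all beams which occur there. The frequencies $\xi^0$, $\xi^p$ and $\xi^\pm$ give distinct points of $\delta(\ze+\frac12)$, $\delta\ze$ and $\delta(\frac12\ze+\frac14)$, respectively. So these values are $\delta/4$-separated. Therefore, apart from the couplings already used, every product has
\[
|\mu|\gtrsim\delta^2=A^{-2}R^{-2/3},\qquad\mu=h(\xi\pm\omega)-E .
\]
We cancel such a product by adding $-\mu^{-1}$ times the product to the wave. This correction has size $O(A^CR^{-1/3})$. By the remark after \eqref{env} and the bound $|V|\lesssim A^C/R$, its remaining contribution to the residual is $O(A^CR^{-1/3})$. This proves $(b)$.

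\smallskip\noindent\emph{Step 6. Conclusion.}
There are $O(AR^{1/3})$ beams in $Z_n$, and each occupies $O(A^CR^{1+(d-2)/3+2/3})$ points. This gives $(a)$. For $k=1,2$, the $k$-th derivatives in $E$ of $(\xi_1-E)x_1$, $\Psi$ and $\beta_n$ are $O(A^CR^{k/3})$. The same follows for the solutions of the system in Step 3, for $c_n$, and for the corrections in Step 5. Since $c_n$ vanishes near the endpoints of each $\Delta$, the function $u_E$ is smooth in $E$, and $(c)$ holds.

Finally, the sum in $(d)$ equals $|c_{n+1}(E)|^2(1+o(1))$, and $|c_n|$ decreases in $n$. By \eqref{transfer}, $\int(|c_n|^2-|c_{n+1}|^2)dE\lesssim A_n^{-1/4}$. If $n_0$ is large, then $\varrho=\lim|c_n|^2$ has a positive integral. \qed

\appendix
\section{Two one-dimensional estimates}

\begin{lem}\label{vdc}
Let $\|\chi\|_{L^\infty}+\|\chi'\|_{L^1}\lesssim1$, $|t|\ge1$, and $k_t(x)=\int_\T e^{i(x\xi-t\sin\xi)}\chi(\xi)d\xi$. Then
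\[
|k_t(x)|\lesssim|t|^{-1/3}\jap{|t|^{-1/3}(|x|-|t|)}^{-1/4}.
\]
If $|\sin\xi|\ge\rho$ on $\supp\chi$, then $|k_t(x)|\lesssim(\rho|t|)^{-1/2}$.
\end{lem}

\begin{proof}
We use van der Corput's lemma \cite[Chapter VIII]{S}. The second derivative of the phase is $t\sin\xi$, which gives the last claim. The second or the third derivative is always $\gtrsim|t|$ in size, so $|k_t|\lesssim|t|^{-1/3}$.

Now let $a=\big||x|-|t|\big|/|t|\ge|t|^{-2/3}$. Where $|\sin\xi|\ge a^{1/2}/2$, the second derivative gives the bound $|t|^{-1/2}a^{-1/4}$. Elsewhere the first derivative is $\gtrsim a|t|$ in size and piecewise monotone. This gives the bound $(a|t|)^{-1}\le|t|^{-1/2}a^{-1/4}$.
\end{proof}

\begin{lem}\label{adi}
Let $\mathsf H(s)$, $0\le s\le1$, be Hermitian $2\times2$ matrices with eigenvalue gap $g(s)\ge g_0>0$ and $\|\mathsf H'\|+\|\mathsf H''\|\le M$. Let $P(s)$ project onto the upper eigenspace. If $ia'=\mathsf Ha$ and $|a|=1$, then $|Pa|^2$ changes by $O(Mg_0^{-2}+M^2g_0^{-3})$.
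\end{lem}

\begin{proof}
The matrix $X=(2P-1)P'/g$ satisfies $[\mathsf H,X]=P'$. Hence
\[
\pa_s\jap{Pa,a}=\jap{P'a,a}=-i\big(\pa_s\jap{Xa,a}-\jap{X'a,a}\big).
\]
Integrate, and use $\|X\|+\|X'\|\lesssim Mg_0^{-2}+M^2g_0^{-3}$.
\end{proof}

\begin{thebibliography}{GSW}
\bibitem[Ch]{Ch} Y. Chen, Uniform resolvent estimates for the discrete Schr\"odinger operator in higher dimensions, arXiv:2608.25458.
\bibitem[C]{C} A. C\'ordoba, The Kakeya maximal function and the spherical summation multipliers, Amer. J. Math. 99 (1977), 1--22.
\bibitem[CS]{CS} J.-C. Cuenin and R. Schippa, Fourier transform of surface-carried measures of two-dimensional generic surfaces and applications, arXiv:2107.13400.
\bibitem[FS]{FS} R. L. Frank and J. Sabin, Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates, Amer. J. Math. 139 (2017), 1649--1691.
\bibitem[GSW]{GSW} L. Guth, N. Solomon and H. Wang, Incidence estimates for well spaced tubes, Geom. Funct. Anal. 29 (2019), 1844--1863.
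\bibitem[IS]{IS} A. D. Ionescu and W. Schlag, Agmon--Kato--Kuroda theorems for a large class of perturbations, Duke Math. J. 131 (2006), 397--440.
\bibitem[K]{K} T. Kato, On the adiabatic theorem of quantum mechanics, J. Phys. Soc. Japan 5 (1950), 435--439.
\bibitem[KK]{KK} T. Kato and S. T. Kuroda, The abstract theory of scattering, Rocky Mountain J. Math. 1 (1971), 127--171.
\bibitem[Ko]{Ko} H. Kogelnik, Coupled wave theory for thick hologram gratings, Bell System Tech. J. 48 (1969), 2909--2947.
\bibitem[KM]{KM} E. L. Korotyaev and J. S. M{\o}ller, Weighted estimates for the discrete Laplacian on the cubic lattice, arXiv:1701.03605.
\bibitem[M]{M} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$, Ast\'erisque 11 (1974).
\bibitem[RS]{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, 1978.
\bibitem[S]{S} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
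\bibitem[TT]{TT} Y. Tadano and K. Taira, Uniform bounds of discrete Birman--Schwinger operators, Trans. Amer. Math. Soc. 372 (2019), 5243--5262.
\bibitem[T]{T} K. Taira, Limiting absorption principle on $L^p$-spaces and scattering theory, arXiv:1904.00505.
\bibitem[Y]{Y} D. R. Yafaev, On the break-down of completeness of wave operators in potential scattering, Comm. Math. Phys. 65 (1979), 167--179.
\end{thebibliography}

\end{document}
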